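# Mixed-sign Selmer groups and rank growth in $\mathbb Z_p^2$-extensions at supersingular primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a split supersingular prime, an elliptic curve has four signed Selmer groups over the $\mathbb Z_p^2$-extension of an imaginary quadratic field. All four are conjectured to be cotorsion, and this is known for the two with equal signs. We prove it for the mixed signs, for every non-CM curve over $\mathbb Q$ whose conductor is prime to the discriminant of the field. We deduce the bound $O(p^n)$ for the rank in the $n$-th layer, and we extend the results to CM fields. The proof is an irregular factorisation in the style of Büyükboduk and Sakamoto.

## 1. Introduction

Let $p$ be an odd prime, $F$ a totally real field, $K/F$ a totally imaginary quadratic extension, and $E/F$ an elliptic curve. Throughout we assume:

**(S)** $E$ has good reduction at all primes above $p$, and at least one of them is supersingular. Every supersingular $v\mid p$ splits in $K$ and has $F_v=\mathbb Q_p$ and $a_v(E)=0$.

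The condition $a_v(E)=0$ is automatic for $p\ge5$. Let $S$ be the set of supersingular primes of $K$ above $p$. Let $K_\infty$ be the compositum of all $\mathbb Z_p$-extensions of $K$, and put
$$\Gamma=\mathrm{Gal}(K_\infty/K)\cong\mathbb Z_p^d,\quad \Lambda=\mathbb Z_p[[\Gamma]],\quad K_n=K_\infty^{\Gamma^{p^n}},\quad r_n=\operatorname{corank}\mathrm{Sel}_{p^\infty}(E/K_n).$$
For $s\in\{\pm\}^S$, let $X^s$ be the Pontryagin dual of the signed Selmer group over $K_\infty$, defined in §2.

### The problem and previous results

For $F=\mathbb Q$, B. D. Kim [Ki] introduced the four modules $X^{++},X^{+-},X^{-+},X^{--}$. They are conjectured to be $\Lambda$-torsion, as his main conjectures require. The best results I know are these.

* $X^{++}$ and $X^{--}$ are torsion. This follows by restriction to the cyclotomic line from work of Kobayashi, Kato and Rohrlich; see Lei–Palvannan [LP]. Burungale–Skinner–Tian–Wan [BSTW] prove equal-sign main conjectures in many cases.
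* $X^{+-}$ and $X^{-+}$ are torsion if $\mathrm{Sel}_{p^\infty}(E/K)$ is finite, by a control theorem. Beilinson–Flach methods [BL, CÇSS] apply under hypotheses on the Galois image, provided the mixed-sign $p$-adic $L$-function is nonzero.
* Lei–Sprung [LS] prove $\operatorname{rank}E(K_n)=O(p^n)$ under a cotorsion hypothesis on signed Selmer groups. The trivial bound is $O(p^{2n})$.

The difficulty is that a ramified cyclotomic or anticyclotomic character has the same conductor exponent at both primes above $p$. Such characters never lie in the interpolation range for mixed signs.

### New results

Write $\varepsilon$ for the root number of $E/K$.

**Theorem A.** *Let $F=\mathbb Q$, and suppose the conductor of $E$ is prime to the discriminant of $K$. Suppose that $E$ has no CM, or that $\varepsilon=-1$. Then:*

1. *All four modules $X^{++},X^{+-},X^{-+},X^{--}$ are $\Lambda$-torsion.*
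2. *There are integers $\rho_0,\rho_1\ge0$ such that, for $n\gg0$,*
$$r_n-r_{n-1}=\rho_{n\bmod 2}\,(p^n-p^{n-1}).$$
*In particular $\operatorname{rank}E(K_n)=O(p^n)$. If $\varepsilon=-1$, then $\operatorname{rank}E(K_n)\asymp p^n$.*
3. *The $p^\infty$-Selmer corank, and hence the rank, is bounded in all but finitely many $\mathbb Z_p$-extensions of $K$.*

There is no hypothesis on the rank of $E(K)$, on the class number, or on the image of the mod $p$ representation. Part 3 is the boundedness predicted by Mazur's growth number conjecture [Ma], up to finitely many exceptions.

**Theorem B.** *Let $F$ be arbitrary. Suppose $E$ is modular, with conductor prime to the discriminant of $K/F$.*

1. *If $\varepsilon=+1$ and $E$ has no CM, then every $X^s$ is torsion, and $r_n=O(p^{(d-1)n})$.*
2. *If $\varepsilon=-1$, then $X^s$ is torsion whenever $s_w\ne s_{\bar w}$ for some $w\in S$.*

Both theorems come from a factorisation that needs only (S). Fix a supersingular prime $v=w\bar w$, and fix signs at the other primes of $S$. Let $K^{\rm ac}$ be the $\mathbb Z_p$-extension of $K$ inside the ring class fields of $v$-power conductor. It is dihedral over $F$ and ramified exactly at $w$ and $\bar w$. Put $\Gamma^{\rm ac}=\mathrm{Gal}(K^{\rm ac}/K)$ and $A=\mathbb Z_p[[\Gamma^{\rm ac}]]$, and let $\gamma_w$ generate the inertia group at $w$.

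Let $f^{\bullet\circ}\in A$ be the image of a characteristic power series of the dual Selmer group over $K_\infty$ with sign $\bullet$ at $w$ and $\circ$ at $\bar w$. We take it to be $0$ if that module is not torsion. Define $f^w$ likewise, with the strict condition at $w$ and no condition at $\bar w$, and define $f^{\bar w}$ symmetrically. Write $\sim$ for equality up to a unit.

**Theorem C.** *At least one of the following holds in $A$:*

* (i) $f^w=f^{\bar w}=0$ *and* $(f^{+-})^2\sim(f^{-+})^2\sim f^{++}f^{--}$;
* (ii) $f^{++}=f^{--}=0$ *and* $(f^{+-})^2\sim(f^{-+})^2\sim(\gamma_w-1)^2f^wf^{\bar w}$.

### Method, credit and scope

Büyükboduk and Sakamoto [BS] restrict an algebraic $p$-adic $L$-function to a locus that misses its interpolation range. They factor it there using the *leading terms* of Selmer complexes of nonzero Euler characteristic, a construction they trace to Burns–Sano and Kataoka. We apply this idea to mixed signs on the anticyclotomic line.

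In [BS] the factorisation is forced by a splitting of the Galois representation. Here there is no splitting. Instead, global reciprocity forces a leading term of rank two into one of the two rulings of a quadric. Quadratic forms of this kind are familiar from work on Selmer parity by Poonen–Rains and Klagsbrun–Mazur–Rubin.

For $F=\mathbb Q$, I do not treat conductors sharing a factor with the discriminant, CM curves with $\varepsilon=+1$, or the $\sharp/\flat$ variant for $a_3=\pm3$. The literature is cited from memory, and the novelty claim is to the best of my knowledge.

## 2. Definitions and quoted results

Put $T=T_pE$ and $V=T\otimes\mathbb Q_p$, and fix an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. Characters denoted by $\chi$ have finite order. If $\chi$ is a character of $\Gamma$ cutting out $M/K$, let $\mathrm{Sel}(\chi)$ be the $\chi$-eigenspace of $H^1_f(M,V)\otimes\overline{\mathbb Q}_p$. Then
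$$r_n=\sum_{\chi^{p^n}=1}\dim\mathrm{Sel}(\chi).\tag{1}$$

### Signed conditions

Fix $w\in S$, so that $K_w=\mathbb Q_p$. Let $L_\infty$ be the maximal abelian pro-$p$ extension of $\mathbb Q_p$. Its Galois group $G\cong\mathbb Z_p^2$ has a basis $\gamma,\varphi$, where $\gamma$ generates inertia and $\varphi$ fixes the cyclotomic $\mathbb Z_p$-extension. A *layer* is the fixed field $L$ of $\langle\varphi^{p^a},\gamma^{p^n}\rangle$, for some $a,n$. Since $E[p]$ is an absolutely irreducible $G_{\mathbb Q_p}$-module, $E(L_\infty)[p]=0$.

Every completion of $K_\infty$ above $w$ equals $L_\infty$. To see this, consider the cyclotomic and anticyclotomic $\mathbb Q_p$-valued idele class characters. After scaling, they restrict to $K_w^\times$ as $\log_p$ and $\log_p+t\,\mathrm{ord}_p$, where $\log_p p=0$. If $\pi\in K$ generates a positive power of $w$, the second restriction kills $\pi/\bar\pi$. If $t$ were $0$, a power of $\pi/\bar\pi$ would be a nontrivial power of $p$, although its complex absolute value is $1$. So $t\neq0$, and the decomposition group has rank two.

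For a character $\chi$ of $G$, let $p^{m(\chi)}$ be the order of $\chi(\gamma)$. Call a sign $\bullet$ *adapted to* $\chi$ if $m(\chi)=0$ or $(-1)^{m(\chi)}=\bullet$. Let $\hat E^\bullet(L)$ be the group of points of the formal group $\hat E(L)$ whose $\chi$-component vanishes whenever $\bullet$ is not adapted to $\chi$. This is Kobayashi's trace condition. Put
$$\mathcal H=H^1(L_\infty,E[p^\infty]),\qquad \mathcal H^\pm=\bigcup_L\hat E^\pm(L)\otimes\mathbb Q_p/\mathbb Z_p,\qquad \mathcal H^{\rm str}=0,\qquad \mathcal H^{\rm rel}=\mathcal H.$$
Each term of the union injects into $\mathcal H$, because $\hat E^\pm(L)$ is saturated in $\hat E(L)$ and $E(L_\infty)[p]=0$.

For $s\in\{+,-,\mathrm{str},\mathrm{rel}\}^S$, the module $X^s$ is the dual of the group of classes in $H^1(K_\infty,E[p^\infty])$ that lie in $\mathcal H^{s_w}$ at all places above each $w\in S$, and in the Kummer image at all other places.

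### Quoted results

We use local and Poitou–Tate duality, the Euler characteristic formulas, and perfectness and base change for Galois cohomology [N1]. We also use the following.

**(Q1)** (Kobayashi [Ko], Kim [Ki], Kitajima–Otsuki [KO, §3].) For every layer $L$, the modules $\hat E^\pm(L)$ are cyclic over $\mathbb Z_p[\mathrm{Gal}(L/\mathbb Q_p)]$, and $\hat E(L)=\hat E^+(L)+\hat E^-(L)$. The condition in [KO] that the residue degree not be divisible by $4$ holds because $p$ is odd.

**(Q2)** (Kato [Ka], Rohrlich [R], applied to $E$ and its twist by $K$.) If $F=\mathbb Q$, then $\mathrm{Sel}(\chi)=0$ for all but finitely many characters $\chi$ of the cyclotomic $\mathbb Z_p$-extension of $K$.

In (Q3) and (Q4), $E$ is as in Theorem B and $\chi$ is a character of $\Gamma^{\rm ac}$, cutting out $M$. These results require that $E$ not acquire CM over a quadratic extension of $F$ inside $M$. The only such extension is $K$, and $E$ does not acquire CM over $K$ because $E[p]$ is absolutely irreducible over $K_w$.

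**(Q3)** (Cornut–Vatsal [CV, Theorems 1.4 and 1.5], with trivial character on the torsion subgroup.) For every $n\gg0$ there is a $\chi$ of conductor $v^n$ such that $L(E/K,\chi,1)\neq0$ if $\varepsilon=+1$, and $L'(E/K,\chi,1)\ne0$ if $\varepsilon=-1$.

**(Q4a)** (Nekovář [N3, Theorem A], after Bertolini–Darmon.) If $E$ has no CM and $L(E/K,\chi,1)\neq0$, then $\mathrm{Sel}(\chi)=0$.

That theorem requires an element of $G_F\smallsetminus G_K$ whose eigenvalues on $V$ satisfy $\lambda_1^2=1\ne\lambda_2^2$. Serre's open image theorem provides one: multiply a complex conjugation by an element of $G_K$ acting as $\mathrm{diag}(1,u)$ in its eigenbasis, with $u\neq1$ close to $1$.

**(Q4b)** (The Gross–Zagier formula [YZZ], and Nekovář [N2, Theorem 3.2], after Kolyvagin.) If $\varepsilon=-1$ and $L'(E/K,\chi,1)\ne0$, then the $\chi$-eigenspace of $E(M)\otimes\overline{\mathbb Q}_p$ has dimension one and equals $\mathrm{Sel}(\chi)$.

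**(Q5)** (Monsky [Mo, §2].) The finite-order characters at which a nonzero element of $\Lambda$ vanishes lie in finitely many *flats* $\{\chi:\chi(\sigma)=\zeta\}$, where $\sigma\in\Gamma\smallsetminus\Gamma^p$ and $\zeta\in\mu_{p^\infty}$.

## 3. The two local lines

Let $R=\mathbb Z_p[[G]]$ and $W=\varprojlim_LH^1(L,T)$, the Pontryagin dual of $\mathcal H$. The groups $H^i(\mathbb Q_p,E[p])$ have dimensions $0,2,0$ for $i=0,1,2$. Hence $W$ is free of rank two over $R$, and its formation commutes with base change. Let $W^?\subset W$ be the annihilator of $\mathcal H^?$, and write $(\chi)$ for base change to $\overline{\mathbb Q}_p$ along $\chi$.

**Lemma 1.**

1. *$W^+$ and $W^-$ are direct summands of rank one.*
2. *$W/(W^++W^-)\cong R/(\gamma-1)$.*
3. *If $\bullet$ is adapted to $\chi$, then $W^\bullet(\chi)$ is the line $H^1_f$ in $W(\chi)$.*

*Proof.* (1) By the formal logarithm and the normal basis theorem, $\hat E(L)\otimes\mathbb Q_p$ is the regular representation. So (Q1) gives
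$$\hat E^\pm(L)\cong\mathbb Z_p[\varphi,\gamma]/(\varphi^{p^a}-1,\ \omega^\pm(\gamma)).$$
Here $\omega^\pm$ is the product of the $p^m$-th cyclotomic polynomials over those $0\le m\le n$ with $m=0$ or $(-1)^m=\pm$.

Modulo $p$ this ring has the form $\mathbb F_p[x,y]/(x^i,y^j)$, whose socle is one-dimensional. Hence the part of $\mathcal H^\pm$ killed by the maximal ideal of $R$ is one-dimensional. By Nakayama's lemma, its dual $W/W^\pm$ is cyclic.

An element of $R$ killing $\mathcal H^\pm$ vanishes at all characters to which $\pm$ is adapted. These form a product of two infinite sets of roots of unity, so the element is zero by Weierstrass preparation. Thus $W/W^\pm\cong R$.

(2) The quotient is cyclic by (1), and it is dual to $\mathcal H^+\cap\mathcal H^-$. Let $k$ be the maximal unramified subfield of $L$. By (Q1) there is an exact sequence of free $\mathbb Z_p$-modules
$$0\to\hat E(k)\to\hat E^+(L)\oplus\hat E^-(L)\to\hat E(L)\to0.$$
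It stays exact after tensoring with $\mathbb Q_p/\mathbb Z_p$. So $\mathcal H^+\cap\mathcal H^-=\bigcup_k\hat E(k)\otimes\mathbb Q_p/\mathbb Z_p$, whose annihilator is $(\gamma-1)$.

(3) Let $\chi$ factor through the layer $L$. The line $W^\bullet(\chi)$ annihilates the $\chi^{-1}$-component of $\hat E^\bullet(L)$, which is the whole $\chi^{-1}$-component of $\hat E(L)$. Since $H^1_f$ is its own annihilator, $W^\bullet(\chi)\subset H^1_f$. Both are lines. ∎

## 4. Selmer groups and determinants

Let $\Sigma$ be the set of primes of $K$ dividing $p$ or the conductor of $E$. Let $K_\Sigma$ be the maximal extension unramified outside $\Sigma$, with group $G_\Sigma$. Put $\mathbb T=\varprojlim_n\mathrm{Ind}_{K_n}^KT$.

For $w\in S$ put $W_w=H^1(K_w,\mathbb T)=W\otimes_R\Lambda$ and $W_w^?=W^?\otimes_R\Lambda$. For ordinary $w\mid p$, let $0\to T'_w\to T\to T''_w\to0$ be the ordinary filtration, with $T_w''$ unramified. Define
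$$C=\mathrm{Cone}\Big(R\Gamma(G_\Sigma,\mathbb T)\to\bigoplus_{w\mid p\ \rm ordinary}R\Gamma(K_w,\mathbb T''_w)\Big)[-1].$$

This complex is perfect. Its reduction modulo the maximal ideal has $H^0=0$, because $E(K)[p]=0$. The same vanishing and Poitou–Tate duality make $H^2(G_\Sigma,E[p])\to\bigoplus_{w\in\Sigma} H^2(K_w,E[p])$ surjective, so the reduction also has $H^3=0$. The Euler characteristic is
$$-[K:\mathbb Q]+\sum_{w\mid p\ \rm ordinary}[K_w:\mathbb Q_p]=-|S|.$$
So $C$ is represented by a complex $[\Lambda^{a+|S|}\xrightarrow{\phi}\Lambda^a]$ in degrees $1,2$. Localisation at $w\in S$ is represented by a linear map $\lambda_w:\Lambda^{a+|S|}\to W_w$.

Let $s$ satisfy $\sum_w\operatorname{rank}W_w^{s_w}=|S|$. Then
$$\Phi^s=(\phi,(\lambda_w)_w):\ \Lambda^{a+|S|}\to\Lambda^a\oplus\bigoplus_{w\in S}W_w/W_w^{s_w}$$
is a square matrix. Put $\mathcal L^s=\det\Phi^s$.

**Lemma 2.**

1. *$X^s$ is torsion if and only if $\mathcal L^s\ne0$. In that case $(\mathcal L^s)=\mathcal E\cdot\operatorname{char}X^s$, where $\mathcal E\in\Lambda$ is independent of $s$ and vanishes at no finite-order character.*
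2. *Let $\chi$ cut out $M$. Then $\ker\Phi^s(\chi)$ is the space of $\chi$-eigenclasses in $H^1(K_\Sigma/M,V)\otimes\overline{\mathbb Q}_p$ that lie in $W_w^{s_w}(\chi)$ at each $w\in S$ and in $H^1_f$ elsewhere. In particular, if each $s_w$ is a sign adapted to $\chi$ at $w$, then $\ker\Phi^s(\chi)=\mathrm{Sel}(\chi)$.*

*Proof.* (1) The matrix $\Phi^s$ represents the Selmer complex $C^s$ with the following local conditions $U_w$:

* $W_w^{s_w}[-1]$ for $w\in S$;
* $R\Gamma(K_w,\mathbb T'_w)$ for ordinary $w\mid p$;
* $R\Gamma(K_w,\mathbb T)$ for $w\nmid p$.

The triangle $R\Gamma_c(G_\Sigma,\mathbb T)\to C^s\to\bigoplus_wU_w$ gives an exact sequence
$$\bigoplus_wH^1(U_w)\to H^2_c\to\operatorname{coker}\Phi^s\to Y\to H^3_c,\qquad Y:=\bigoplus_{w\in\Sigma\smallsetminus S}H^2(U_w).$$
By Poitou–Tate duality, $H^i_c$ is dual to $H^{3-i}(K_\Sigma/K_\infty,E[p^\infty])$. In particular $H^3_c=0$.

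The image of each $H^1(U_w)$ in $H^1(K_w,\mathbb T)$ is the exact annihilator of the local condition defining $X^s$. For $w\in S$ this is the definition. For $w\nmid p$ the Kummer image is zero. For ordinary $w$ it is the theorem of Coates–Greenberg [CG]: over a deeply ramified field, the Kummer image is the kernel of the map to the cohomology of the unramified quotient of $E[p^\infty]$. Therefore
$$0\to X^s\to\operatorname{coker}\Phi^s\to Y\to0$$
is exact.

Neither $V$ nor $V''_w$ has invariants over a finite extension of $K_w$. By local duality, $Y(\chi)=0$ for all $\chi$. So $Y$ is torsion, and a generator $\mathcal E$ of $\operatorname{char}Y$ vanishes at no $\chi$. This proves (1).

(2) Apply base change and Shapiro's lemma. For $u\nmid p$ we have $H^1(M_u,V)=0$. For ordinary $u\mid p$ we have $H^0(M_u,V'')=0$, and $H^1_f(M_u,V)$ is the kernel of the map to $H^1(M_u,V'')$. ∎

## 5. Proof of Theorem C

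In this section all modules, maps and determinants are base-changed from $\Lambda$ to $A$. Let $Q$ be the fraction field of $A$. Impose the fixed signs at $S\smallsetminus\{w,\bar w\}$, and no condition at $w$ and $\bar w$. This gives a complex and a localisation map
$$[A^{b+2}\xrightarrow{\ \psi\ }A^b],\qquad\lambda=(\lambda_w,\lambda_{\bar w}):A^{b+2}\to W_w\oplus W_{\bar w}.$$

### Step 1. The leading term

As in [BS, §5], define $\delta\in\bigwedge^2A^{b+2}$ by
$$(\eta_1\wedge\eta_2)(\delta)=\det(\psi_1,\dots,\psi_b,\eta_1,\eta_2)$$
for all linear forms $\eta_1,\eta_2$. If $\psi\otimes Q$ is not surjective, then $\delta=0$. Otherwise $\delta$ spans $\bigwedge^2\ker(\psi\otimes Q)$.

Put $\Delta=\lambda(\delta)\in\bigwedge^2(W_w\oplus W_{\bar w})$. Each of the six conditions in Theorem C corresponds to a rank-two summand of $W_w\oplus W_{\bar w}$. If $u_1,u_2$ is a basis of that summand, the definition of $\delta$ gives
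$$\mathcal L^s\sim\Delta\wedge u_1\wedge u_2\ \in\ \textstyle\bigwedge^4(W_w\oplus W_{\bar w})\cong A.\tag{2}$$

By Lemma 2 we have $\mathcal L^s\sim\mathcal Ef^s$, with $\mathcal E\ne0$ in $A$. The identities in Theorem C are homogeneous, so it suffices to prove them for the $\mathcal L^s$. They are trivial if $\Delta=0$. Assume $\Delta\ne0$. Then $\Pi=\lambda(\ker\psi)\otimes Q$ is a plane, and $\Delta$ spans $\bigwedge^2\Pi$.

### Step 2. A pairing

Fix $c\in\mathrm{Gal}(K^{\rm ac}/F)\smallsetminus\Gamma^{\rm ac}$. For a finite layer $M$ of $K^{\rm ac}/K$, let $(\ ,\ )_w$ be the sum of the local Tate pairings on $H^1(M_u,T)$ over $u\mid w$. It is *symmetric*, because the Weil pairing and the cup product in degree one are both antisymmetric. For $x\in W_w$ and $y\in W_{\bar w}$, put
$$\langle x,y\rangle=\varprojlim_M\sum_{\sigma\in\mathrm{Gal}(M/K)}(x_M,\sigma c\,y_M)_w\,\sigma\ \in A.$$
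The terms are compatible by the projection formula. The pairing is $A$-bilinear because $c\sigma=\sigma^{-1}c$. Modulo the augmentation ideal it is the Tate pairing on the free module $H^1(K_w,T)$, so it is perfect.

**Lemma 3.**

1. *$\langle\lambda_wz,\lambda_{\bar w}z\rangle=0$ for all $z\in\ker\psi$.*
2. *$\langle W_w^\bullet,W_{\bar w}^\bullet\rangle=0$ for $\bullet=\pm$.*

*Proof.* (1) The element $z$ gives a global class $z_M\in H^1(M,T)$. Characters of $\Gamma^{\rm ac}$ are unramified away from $v$, so both signs are adapted to them at the other primes of $S$. By Lemma 1(3) and the proof of Lemma 2(2), the image of $z_M$ in $H^1(M,V)$ lies in $H^1_f$ at all places not above $v$.

The same is true of $\tau z_M$, where $\tau=\sigma c$. Global reciprocity therefore gives
$$(z_M,\tau z_M)_w+(z_M,\tau z_M)_{\bar w}=0.$$
Now $\tau$ is an involution exchanging $w$ and $\bar w$. Hence
$$(z_M,\tau z_M)_{\bar w}=(\tau z_M,z_M)_w=(z_M,\tau z_M)_w.$$
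So $(z_M,\sigma c\,z_M)_w=0$ for every $\sigma$.

(2) There are infinitely many characters $\chi$ of $\Gamma^{\rm ac}$ to which $\bullet$ is adapted at $w$. It is then also adapted at $\bar w$, because $c$ inverts $\Gamma^{\rm ac}$. At such a $\chi$, both lines specialise to $H^1_f$, so the pairing specialises to zero. A nonzero element of $A$ has only finitely many zeros. ∎

Choose a basis $m_1,m_2$ of $W_w$, and let $[\ ,\ ]$ be the determinant in this basis. Define an isomorphism $j:W_{\bar w}\to W_w$ by $\langle x,y\rangle=[x,jy]$, and use it to identify the two modules.

By Lemmas 1(1) and 3(2), $j$ identifies $W_{\bar w}^\pm$ with $W_w^\pm$. Let $e^\pm$ generate this summand. By Lemma 1(2),
$$[e^+,e^-]\sim\gamma_w-1.\tag{3}$$
By Lemma 3(1), $[x,y]=0$ for every $(x,y)\in\Pi$.

### Step 3. The two rulings

Suppose one of the two projections $\Pi\to W_w\otimes Q$ is bijective. Then $\Pi$ is the graph of an endomorphism for which every nonzero vector is an eigenvector, that is, of a scalar. Otherwise both projections have rank one. Then $\Pi=\ell\oplus\ell'$ for two lines, and $[x,y]=0$ forces $\ell=\ell'$. So there are two cases.

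*Case (i): $\Pi=Qx\oplus Qx$.* Then $\Delta=g\,(x,0)\wedge(0,x)$ for some $g\in Q^\times$. Formula (2) gives, up to units of $A$,
$$\mathcal L^{\bullet\circ}\sim g\,[x,e^\bullet]\,[x,e^\circ],\qquad\mathcal L^w=\mathcal L^{\bar w}=0.$$
This is alternative (i).

*Case (ii): $\Pi=\{(\alpha x,\beta x):x\in W_w\otimes Q\}$ for some $\alpha,\beta\in Q$.* Then $\Delta=g\,(\alpha m_1,\beta m_1)\wedge(\alpha m_2,\beta m_2)$. The summands defining $\mathcal L^w$ and $\mathcal L^{\bar w}$ are $W_w\oplus0$ and $0\oplus W_{\bar w}$. Formula (2) gives
$$\mathcal L^{\bullet\circ}\sim g\alpha\beta\,[e^\bullet,e^\circ],\qquad\mathcal L^w\sim g\beta^2,\qquad\mathcal L^{\bar w}\sim g\alpha^2.$$
By (3), this is alternative (ii). ∎

## 6. Proof of the torsion statements

To prove that $X^s$ is torsion, it suffices to show that the image of $\mathcal L^s$ in $A$ is nonzero, for one choice of $v$.

### Root number $+1$

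Assume $E$ has no CM. Take any supersingular $v$ and any signs away from $v$. Characters of conductors $v^n$ and $v^{n+1}$, with $n\ge2$, have opposite adapted signs at $v$.

So by (Q3) and (Q4a), for each sign $\bullet$ there is a character $\chi$ of $\Gamma^{\rm ac}$ with $\mathrm{Sel}(\chi)=0$ to which $\bullet$ is adapted at $w$ and $\bar w$. All signs are adapted to $\chi$ away from $v$. Lemma 2 gives $f^{++}\ne0$ and $f^{--}\ne0$.

Thus alternative (i) of Theorem C holds, and it shows that $f^{+-}$ and $f^{-+}$ are nonzero. Hence every $X^s$ is torsion.

### Root number $-1$

Choose $v=w\bar w$ with $s_w\ne s_{\bar w}$. By (Q3) and (Q4b), there is a character $\chi$ of $\Gamma^{\rm ac}$, cutting out $M$, such that $\mathrm{Sel}(\chi)$ is spanned by a nonzero $P\in E(M)\otimes\overline{\mathbb Q}_p$.

*The localisations $P_w$ and $P_{\bar w}$ are nonzero.* Let $N$ be the $\mathbb Q(\chi)$-isotypic component of $E(M)\otimes\mathbb Q$, so that $N\cong\mathbb Q(\chi)$. Since $\chi$ has $p$-power order, $\mathbb Q(\chi)\otimes\mathbb Q_p$ is a field. Thus $N\otimes\mathbb Q_p$ is a simple $\mathbb Q_p[\mathrm{Gal}(M/K)]$-module. Its equivariant map to $\bigoplus_{u\mid w}H^1_f(M_u,V)$ is nonzero, because a point of infinite order has nonzero formal logarithm. So this map is injective. The same argument applies at $\bar w$.

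*The elements $f^w$ and $f^{\bar w}$ are nonzero.* This is a standard duality argument, used for example by Skinner in his converse theorem. Let $z$ lie in the kernel at $\chi$ of the matrix defining $\mathcal L^w$. By Lemma 2(2), $z$ is a global $\chi$-eigenclass with $z_{\bar w}=0$ that lies in $H^1_f$ away from $v$. Global reciprocity gives $(z,cP)_w=0$.

Now $(cP)_w=c(P_{\bar w})$ spans the $\chi^{-1}$-eigenspace of $H^1_f$ at $w$. Hence $z_w\in H^1_f$, and so $z\in\mathrm{Sel}(\chi)$ is a multiple of $P$. Since $z_{\bar w}=0$ and $P_{\bar w}\ne0$, we get $z=0$. Thus $f^w\ne0$, and symmetrically $f^{\bar w}\ne0$.

Therefore alternative (ii) of Theorem C holds. As $w$ ramifies in $K^{\rm ac}$, we have $\gamma_w-1\ne0$. So $f^{+-}$ and $f^{-+}$ are nonzero. This proves Theorem B(2).

### The case $F=\mathbb Q$

Here $E$ is modular, so only the equal signs with $\varepsilon=-1$ remain. This is the known case. By (Q2), each sign is adapted at both primes to some cyclotomic $\chi$ with $\mathrm{Sel}(\chi)=0$. Lemma 2 then shows that $X^{++}$ and $X^{--}$ are torsion. This proves Theorem A(1). ∎

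## 7. Proof of the growth statements

We work over $\Lambda$ again. Under the hypotheses of Theorem A or Theorem B(1), the product $\mathcal L=\prod_{s\in\{\pm\}^S}\mathcal L^s$ is nonzero.

Every $\chi$ has an adapted sign vector. By Lemma 2(2), $\dim\mathrm{Sel}(\chi)\le a+|S|$, and $\mathrm{Sel}(\chi)=0$ unless $\chi(\mathcal L)=0$. By (Q5), the characters with $\mathrm{Sel}(\chi)\ne0$ lie in finitely many distinct flats $Z_1,\dots,Z_h$. A flat contains at most $p^{(d-1)n}$ characters of order dividing $p^n$. So (1) gives $r_n=O(p^{(d-1)n})$, which completes Theorem B.

Now let $F=\mathbb Q$, so that $d=2$. Two distinct flats then meet in a finite set. The character group of a $\mathbb Z_p$-extension of $K$ is itself a flat. Unless it is one of the $Z_i$, it contains only finitely many $\chi$ with $\mathrm{Sel}(\chi)\neq0$. This proves Theorem A(3).

For A(2), write $Z_i=\{\chi:\chi(\sigma)=\zeta\}$ and extend $\sigma$ to a basis $\sigma,\tau$ of $\Gamma$. For $n\gg0$, the flat $Z_i$ contains exactly $p^n-p^{n-1}$ characters of order $p^n$, and none of them lies on another $Z_j$.

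Write a generator of inertia at $w\in S$ as $\sigma^x\tau^y$. For these characters, the integer $m(\chi)$ at $w$ equals $n-\mathrm{ord}_p(y)$ if $y\ne0$, and is constant if $y=0$. So they have a common adapted sign vector $s$ depending only on $i$ and $n\bmod2$.

On $Z_i$, the matrix $\Phi^s$ becomes a matrix over $\mathbb Z_p[\zeta][[\tau-1]]$. By Weierstrass preparation, its nullity is constant away from finitely many characters. Hence, for $n\gg0$, the dimension of $\mathrm{Sel}(\chi)$ for these characters depends only on $i$ and $n\bmod2$. Summing over $i$ in (1) gives the formula for $r_n-r_{n-1}$.

Finally, let $\varepsilon=-1$. By (Q3) and (Q4b), for every $n\gg0$ some anticyclotomic character of order $p^n$ occurs in $E(K_n)\otimes\overline{\mathbb Q}$. So do all its Galois conjugates, whence $\operatorname{rank}E(K_n)\ge p^n-p^{n-1}$. This completes Theorem A. ∎

**Remark.** The mixed signs cannot be avoided in bounding $r_n$. For $F=\mathbb Q$, the two inertia groups generate an open subgroup of $\Gamma$. Each of the four sign vectors is therefore adapted to $\gg p^{2n}$ characters of order dividing $p^n$. If any one $X^s$ were not torsion, Lemma 2 would give $r_n\gg p^{2n}$.
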